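\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bidim}{\operatorname{bidim}}
\newcommand{\mmc}{\textsc{Mixed Multicut}}
\newcommand{\dmc}{\textsc{Directed Multicut}}

\begin{document}

\title{Fixed-parameter tractability of multicut in mixed graphs\\ whose arcs do not fill a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph with undirected edges and directed arcs, pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices, and an integer $p$, the \mmc\ problem asks for at most $p$ vertices (or edges and arcs) that meet every path from $s_i$ to $t_i$, for all $i$. Parameterized by $p$, it is fixed-parameter tractable if there are no arcs and W[1]-hard in general. We locate the boundary between these two cases. Let $g$ be the order of the largest grid minor with an endpoint of an arc in every branch set. Our main result is that the problem can be solved in time $f(p,g)\cdot n^{O(1)}$, with no bound on the number of pairs or arcs. In particular, \dmc\ is fixed-parameter tractable parameterized by $p$ and the treewidth, and we prove the same for clique-width. This yields a dichotomy: on a class that is closed under rooted minors, the problem is fixed-parameter tractable if $g$ is bounded and W[1]-hard otherwise.
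\end{abstract}

\section{Introduction}

Multicut is the standard example of a cut problem whose parameterized complexity depends on whether the graph is directed. The input is a graph, terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, and an integer $p$. The task is to destroy every path from $s_i$ to $t_i$, for all $i$, by at most $p$ deletions. Marx and Razgon~\cite{MR} and Bousquet, Daligault, and Thomass\'e~\cite{BDT} proved that the undirected problem is fixed-parameter tractable (FPT) parameterized by $p$. Marx and Razgon also proved that the directed problem is W[1]-hard. How much direction is needed for hardness?

We study this question on \emph{mixed graphs}, which have both undirected \emph{edges} and directed \emph{arcs}. The answer depends on where the arcs are located. An \emph{$r$-grid} in an undirected graph is a family of disjoint connected vertex sets $B_{a,b}$ ($a,b\in[r]$), called \emph{cells}, such that $B_{a,b}$ and $B_{a',b'}$ are adjacent whenever $|a-a'|+|b-b'|=1$. It is \emph{$X$-rooted} if every cell meets $X$. The \emph{bidimensionality} $\bidim(G,X)$ is the largest $r$ for which $G$ has an $X$-rooted $r$-grid~\cite{TW,PTW}. For a mixed graph, grids and treewidth refer to the underlying undirected graph $\overline G$. We write $U(G)$ for the set of endpoints of the arcs.

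\begin{theorem}\label{th:main}
There is a computable function $f$ such that the vertex and edge deletion versions of \mmc\ can be solved deterministically in time $f(p,g)\cdot n^{O(1)}$, where $g=\bidim(G,U(G))$ and $n$ is the size of the input.
\end{theorem}

The case $g=0$ is the fixed-parameter tractability of undirected multicut. The theorem also covers planar graphs in which a bounded number of faces contain $U(G)$, and all digraphs of bounded treewidth. The last case is the core of the proof, and there we obtain a stronger statement.

\begin{theorem}\label{th:cw}
There is a computable function $f$ such that \dmc\ with vertex deletions can be solved in time $f(p,c)\cdot n^{O(1)}$ on a digraph that is given with a clique-width expression using $c$ labels.
\end{theorem}

The width here is that of the digraph alone. The terminal pairs form an arbitrary relation on its vertices, so Courcelle's theorem and the usual dynamic programming do not apply.

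\textbf{Previous work.}
The running time $2^{O(p^3)}n^{O(1)}$ of \cite{MR} for undirected graphs was recently improved to $p^{O(p)}n^{O(1)}$~\cite{Chu}. Most positive results for digraphs restrict the terminal pairs. \textsc{Directed Multiway Cut} and the case $k=2$ are FPT~\cite{CHM}, and so is the case $k=3$~\cite{Hatzel}, while $k=4$ is W[1]-hard~\cite{PW}. Parameterized by $p+k$, the problem is FPT on acyclic digraphs~\cite{KPPW} and, for arc deletions, on Eulerian digraphs~\cite{GSS}. Parameterized by $p$ alone, it is W[1]-hard on acyclic digraphs~\cite{KPPW}. Logical methods are known to work if the treewidth stays bounded after the pairs are added to the graph as edges~\cite{GL}. I am not aware of an earlier FPT algorithm for arbitrary pairs on digraphs of bounded treewidth.

\textbf{Our techniques.}
The main new idea is that the terminal pairs inherit structure from the digraph. Call a pair \emph{redundant} if every set of at most $p$ vertices that cuts all other pairs cuts this one as well. Order the vertices as the leaves of the clique-width expression. We show that if no pair is redundant, then the matrix of the pairs has bounded twin-width in this order (Section~\ref{sec:fo}). The problem then becomes an instance of first-order model checking on a structure of bounded twin-width.

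Twin-width was first used for multicut by Hatzel et al.~\cite{Hatzel}. They have three pairs and bound the twin-width of the intersection patterns of flow paths by removing irrelevant vertices. We apply their strategy to the set of pairs. Removing redundant pairs is also a step in \cite{BDT}. Our bound relies on the anti-isolation lemma of Marx (see \cite{PW}).

The second new ingredient is a treewidth reduction for an unbounded number of terminals. Marx, O'Sullivan, and Razgon~\cite{MOR} showed that the small minimal separators between a bounded number of terminals lie in a part of bounded treewidth. We show that if a set $X$ has bounded bidimensionality, then so does the union of all small minimal separators between vertices of $X$ (Section~\ref{sec:tw}). Contracting the rest of the graph gives bounded treewidth. The shadow removal technique of \cite{MR} ensures that this contraction preserves a solution (Section~\ref{sec:shadow}).

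\textbf{Hardness.}
An \emph{annotated graph} is a pair $(F,X)$, where $F$ is an undirected graph and $X\subseteq V(F)$. A class $\mathcal C$ of annotated graphs is \emph{closed under rooted minors} if it is closed under deleting vertices and edges, removing vertices from $X$, and contracting edges. The contracted vertex belongs to $X$ if one of the two endpoints did. By \mmc\ on $\mathcal C$ we mean the restriction to mixed graphs $G$ with $(\overline G,U(G))\in\mathcal C$. Theorem~\ref{th:main} covers every tractable class of this kind, unless $\textup{FPT}=\textup{W[1]}$.

\begin{theorem}\label{th:dich}
Let $\mathcal C$ be closed under rooted minors. If $\mathcal C$ has bounded bidimensionality, then \mmc\ on $\mathcal C$ is FPT parameterized by $p$. Otherwise it is \textup{W[1]}-hard.
\end{theorem}

The hardness half is a short adaptation of the grid gadget of Pilipczuk and Wahlstr\"om~\cite{PW} (Section~\ref{sec:hard}).

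Two limitations should be noted. The function $f$ comes from logical meta-theorems and is very large, so we do not improve the running time for undirected graphs. Also, Theorem~\ref{th:dich} does not address classes defined by the directions of the arcs, such as Eulerian digraphs.

\section{Framework: roots, shadows, treewidth}\label{sec:frame}

A path in a mixed graph $G$ may traverse edges in either direction and arcs only forward. A vertex set $S$ \emph{cuts} the pair $(s,t)$ if $G\setminus S$ has no path from $s$ to $t$. This includes the case when $s\in S$ or $t\in S$. A \emph{terminal path} is a path from $s$ to $t$ for some terminal pair $(s,t)$. Throughout, $H$ denotes the undirected graph obtained from $G$ by removing all arcs, and we assume $p\ge1$.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\mmc\\[2pt]
\emph{Input:} A mixed graph $G$ whose vertices are marked deletable or undeletable, a set $\T$ of ordered pairs of vertices, and an integer $p$.\\
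\emph{Output:} A \emph{solution}, that is, a set of at most $p$ deletable vertices that cuts every pair of $\T$, or ``NO'' if there is none.}}
\end{center}

\dmc\ is the case without edges.

The edge deletion version, in which we delete edges and arcs, reduces to this problem. Make all vertices undeletable and subdivide every edge and arc by a deletable vertex. This increases $g$ by at most $2$. Indeed, take a rooted $r$-grid of the new graph and discard its first and last rows and columns. Each remaining cell had four neighbors, so it is not a single subdivision vertex. Thus, along with any subdivision vertex, it contains an endpoint of the subdivided edge or arc. Removing the subdivision vertices gives a $U(G)$-rooted $(r-2)$-grid of $G$.

We prove Theorem~\ref{th:main} by three reductions, which end with the problem solved by Theorem~\ref{th:cw}.

\subsection{Compression}

\begin{definition}
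A set $X\subseteq V(G)$ is a set of \emph{roots} for $(G,\T)$ if $U(G)\subseteq X$ and every terminal path meets $X$.
\end{definition}

We obtain roots by iterative compression, adding the pairs one at a time. If the first $i-1$ pairs have no solution, then the answer is ``NO''. If $S$ is a solution for them, then $X=U(G)\cup S\cup\{s_i\}$ is a set of roots for the first $i$ pairs. Moreover,
\begin{equation}\label{eq:roots}
\bidim(G,X)<(p+2)(g+1).
\end{equation}
To see this, note that an $X$-rooted grid of order $(p+2)(g+1)$ contains $p+2$ disjoint $(g+1)$-grids. One of them avoids $S\cup\{s_i\}$ and would be $U(G)$-rooted.

\subsection{Shadows}

We measure shadows using edges only.

\begin{definition}
The \emph{shadow} of a set $S$ is the union of the components of $H\setminus S$ that contain no root.
\end{definition}

In Section~\ref{sec:shadow}, we move the terminals out of the shadow.

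\begin{lemma}[shadow reduction]\label{lem:shadow}
Given an instance $(G,\T,p)$ and a set $X$ of roots, we can compute in time $2^{O(p^3)}n^{O(1)}$ sets $\T_1,\dots,\T_\ell$ of pairs with the following properties.
\begin{enumerate}
\item Every solution of some $(G,\T_i,p)$ is a solution of $(G,\T,p)$.
\item If $(G,\T,p)$ has a solution, then some $(G,\T_i,p)$ has a solution whose shadow contains no terminal of $\T_i$.
\end{enumerate}
\end{lemma}

\subsection{Treewidth}

In Section~\ref{sec:tw}, we replace $G$ by a graph of bounded treewidth in which the vertices outside the shadow have the same reachability relation.

\begin{lemma}[treewidth reduction]\label{lem:tw}
Given $G$, $p$, and a set $X\supseteq U(G)$ of roots, we can compute in FPT time (parameterized by $p$) a mixed graph $Q$ with $V(G)\subseteq V(Q)$. The treewidth of $Q$ is bounded by a computable function of $p$ and $\bidim(G,X)$. For all $s,t\in V(G)$ and $S\subseteq V(G)$ with $|S|\le p$, the following hold.
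\begin{enumerate}
\item If $S$ cuts $(s,t)$ in $Q$, then it cuts $(s,t)$ in $G$.
\item If $S$ cuts $(s,t)$ in $G$ and neither $s$ nor $t$ is in the shadow of $S$, then $S$ cuts $(s,t)$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{th:main})]
By compression, we may assume that we have a set $X$ of roots satisfying (\ref{eq:roots}). Compute the sets $\T_i$ of Lemma~\ref{lem:shadow} and the graph $Q$ of Lemma~\ref{lem:tw}, and declare the vertices of $V(Q)\setminus V(G)$ undeletable. By the first items of the two lemmas, a solution of any $(Q,\T_i,p)$ is a solution of $(G,\T,p)$. By the second items, if $(G,\T,p)$ has a solution, then so does some $(Q,\T_i,p)$.

Replace every edge of $Q$ by two opposite arcs. For a digraph of treewidth $w$, a clique-width expression with $2^{O(w)}$ labels can be computed in FPT time parameterized by $w$~\cite{Bod,CO}. Hence Theorem~\ref{th:cw} solves every instance $(Q,\T_i,p)$ in the required time.
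\end{proof}

\section{Removing the terminals from the shadow}\label{sec:shadow}

This section adapts the argument of \cite[Section~3]{MR}. We change only the pairs and keep the graph, since taking a torso could increase the bidimensionality.

For a vertex set $W$ of an undirected graph, a set $R\supseteq W$ is \emph{$W$-closest} if $|N(R')|>|N(R)|$ whenever $W\subseteq R'\subsetneq R$. We use the derandomized sampling of important separators.

\begin{theorem}[{\cite[Section~3.6]{MR}}]\label{th:MR}
Given an undirected graph $F$, a set $W\subseteq V(F)$, and $p$, one can compute in time $2^{O(p^3)}|V(F)|^{O(1)}$ sets $Z_1,\dots,Z_\ell\subseteq V(F)\setminus W$ with the following property. For every $W$-closest set $R$ with $|N(R)|\le p$, some $Z_i$ is disjoint from $N(R)$ and contains $V(F)\setminus(R\cup N(R))$.
\end{theorem}

\begin{proof}[Proof (of Lemma~\ref{lem:shadow})]
We build an undirected graph $F$. A deletable vertex of $G$ has one copy in $F$, which we identify with the vertex, and an undeletable vertex has $p+1$ copies. Two copies are adjacent if their originals are adjacent in $H$. For each root $x$, add a vertex $x^*$ adjacent to all copies of $x$, and let $W=\{x^*\mid x\in X\}$.

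Apply Theorem~\ref{th:MR}. Let $Y_i$ be the set of vertices of $V(G)\setminus X$ all of whose copies are in $Z_i$. Define $\phi_i(v)=\{v\}$ for $v\notin Y_i$, and $\phi_i(v)=N_H(C)$ if $v$ is in the component $C$ of $H[Y_i]$. Let
\[
\T_i=\bigcup_{(s,t)\in\T}\phi_i(s)\times\phi_i(t).
\]
No terminal of $\T_i$ is in $Y_i$.

For the first item, consider a path from $s$ to $t$, where $(s,t)\in\T$. It contains a root, so it has a first vertex $s'$ and a last vertex $t'$ outside $Y_i$. No arc has an endpoint in $Y_i$, so $s'\in\phi_i(s)$ and $t'\in\phi_i(t)$. Hence every solution for $\T_i$ meets this path.

For the second item, let $\widehat R$ denote the set of vertices of $G$ that have a copy in a set $R\subseteq V(F)$. Call $R\supseteq W$ \emph{admissible} if $|N(R)|\le p$ and $G[\widehat R]$ contains no terminal path. If $S_0$ is a solution, then $V(F)\setminus S_0$ is admissible. Let $R$ be an inclusionwise minimal admissible set. Then $R$ is $W$-closest. Also, every component of $F[R]$ meets $W$, as otherwise it could be removed from $R$. Let $S$ be the set of deletable vertices in $N(R)$. We have $|S|\le p$ and $S\cap\widehat R=\emptyset$. Observe the following.
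\begin{quote}
$(*)$ If $v\notin S$ and a copy of $v$ has a neighbor in $R$, then $v\in\widehat R$.
\end{quote}
Indeed, all copies of $v$ are then in $R\cup N(R)$. If $v$ is deletable, then $v\notin N(R)$. Otherwise its $p+1$ copies cannot all be in $N(R)$.

We claim that $\widehat R$ is exactly the set of vertices connected to a root in $H\setminus S$. Every such vertex is in $\widehat R$ by $(*)$ and induction along a path from the root. Conversely, a path in $F[R]$ from a copy of $v$ to $W$ gives a walk in $H[\widehat R]$ from $v$ to a root.

Next, $S$ is a solution for $\T$. Suppose that $P$ is a terminal path in $G\setminus S$. It contains a root, and both endpoints of every arc are roots. Hence the subpath from any vertex of $P$ to the nearest root on $P$ uses no arcs. By the claim, $P$ lies in $G[\widehat R]$, contradicting admissibility.

Choose $Z_i$ for $R$ as in Theorem~\ref{th:MR}. Then $S\cap Y_i=\emptyset$. A vertex in the shadow of $S$ is not a root and is not in $S\cup\widehat R$. By $(*)$, it has no copy in $R\cup N(R)$, so it belongs to $Y_i$. Thus the shadow contains no terminal of $\T_i$.

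Finally, $S$ cuts every pair of $\T_i$. For $(s,t)\in\T$, a path in $G\setminus S$ from $\phi_i(s)$ to $\phi_i(t)$ could be extended at both ends inside $H[Y_i]$ to a walk from $s$ to $t$ avoiding $S$.
\end{proof}

\section{Reduction to bounded treewidth}\label{sec:tw}

\subsection{Important separators}

For disjoint vertex sets $A,B$ of a digraph $D$, an \emph{$A\to B$ separator} is a set $K$ disjoint from $A\cup B$ that meets every path from $A$ to $B$. We need the following standard property of important separators. It applies to undirected graphs as well.

\begin{lemma}[\cite{Marx,CLL,CHM}]\label{lem:imp}
There is a family of at most $4^p$ \emph{important} $A\to B$ separators of size at most $p$ with the following property. For every $A\to B$ separator $K$ with $|K|\le p$, the family has a member $K'$ such that every vertex reachable from $A$ in $D\setminus K$ is reachable from $A$ in $D\setminus K'$.
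\end{lemma}

\subsection{Minimal separators do not fill a grid}

Let $\Omega$ be the union of $X$ and all inclusionwise minimal $x$--$x'$ separators of size at most $p$ in $H$, over all $x,x'\in X$.

\begin{lemma}\label{lem:bidim}
$\bidim(G,\Omega)$ is bounded by a computable function of $p$ and $\bidim(G,X)$.
\end{lemma}

The idea is as follows. Every vertex of $\Omega\setminus X$ is joined to a root through a set that is almost disjoint from the grid. We choose many such sets that do not interfere with each other, and attach them to a coarser grid.

\begin{proof}
Let $r=\bidim(G,X)+1$ and define
\[
\lambda=(p+1)4^pp^2,\qquad \Delta=p^2+p\lambda,\qquad N=r^4(3p+\Delta)+1,\qquad L=2rN.
\]
Suppose that there is an $\Omega$-rooted $rL$-grid. Divide it into $r^2$ blocks of $L\times L$ cells. If every block met $X$, then the blocks would form an $X$-rooted $r$-grid. So some block avoids $X$, and we work with this $L$-grid from now on. It contains no endpoint of an arc, so it is a grid in $H$. We view its rows and columns as connected vertex sets of $H$.

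Let $K$ be a set of at most $p$ vertices. Some rows and some columns avoid $K$, and all of these lie in one component of $H\setminus K$, which we call the \emph{main component}. Let $\sigma(K)$ be the set of all vertices of $H$ outside the main component, including those of $K$. Then $\sigma(K)$ meets at most $p$ rows and at most $p$ columns, and hence at most $p^2$ cells.

In each cell $\alpha$, pick a vertex $z_\alpha\in\Omega$. It is not a root, so it belongs to a minimal separator $K_\alpha$ of size at most $p$ between two roots. One of the two roots is in a component $A_\alpha$ of $H\setminus K_\alpha$ other than the main component. By minimality, $z_\alpha$ has a neighbor in $A_\alpha$. Therefore
\[
P_\alpha=A_\alpha\cup\{z_\alpha\}
\]
is a connected subset of $\sigma(K_\alpha)$ that meets both $\alpha$ and $X$.

\textbf{Claim 1.} \emph{Every vertex $v$ belongs to $A_\alpha$ for at most $\lambda$ cells $\alpha$.}

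Let $v\in A_\alpha$. One of the first $p+1$ rows, say $\rho$, avoids $K_\alpha$. Then $K_\alpha$ is a $v$--$\rho$ separator. By Lemma~\ref{lem:imp}, there is an important $v$--$\rho$ separator $K'$ of size at most $p$ such that the component $A'$ of $v$ in $H\setminus K'$ contains $A_\alpha$. The row $\rho$ is in the main component of $H\setminus K'$, so $A'\cup K'\subseteq\sigma(K')$. As $z_\alpha$ has a neighbor in $A'$, it lies in $A'\cup K'$. Thus $\alpha$ meets $\sigma(K')$. For fixed $v$, there are $p+1$ choices for $\rho$, then at most $4^p$ for $K'$, and then at most $p^2$ for $\alpha$.

\textbf{Claim 2.} \emph{Every $P_\alpha$ meets $P_\beta$ for at most $\Delta$ cells $\beta$.}

At most $p^2$ cells $\beta$ have $z_\beta\in\sigma(K_\alpha)$. For any other $\beta$, the vertex $z_\beta$ is in the main component of $H\setminus K_\alpha$. If the connected set $P_\beta$ meets $P_\alpha\subseteq\sigma(K_\alpha)$, then it contains a vertex of $K_\alpha$, and this vertex is in $A_\beta$. By Claim~1, this happens for at most $p\lambda$ cells $\beta$.

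\textbf{Choosing a coarser grid.}
Divide the rows into $2r$ consecutive bands of $N$ rows each, and divide the columns in the same way. For $a,b\in[r]$, choose uniformly and independently
\begin{itemize}
\item a row $i_a$ in row band $2a-1$,
\item a column $j_b$ in column band $2b-1$, and
\item a cell $\alpha(a,b)$ in the intersection of row band $2a$ and column band $2b$.
\end{itemize}
We want the following to hold for all $(a,b)$ and all $(a',b')\ne(a,b)$.
\begin{enumerate}
\item[(E1)] $P_{\alpha(a,b)}$ avoids the rows $i_1,\dots,i_r$ and the columns $j_1,\dots,j_r$.
\item[(E2)] $P_{\alpha(a,b)}$ avoids the row containing $\alpha(a',b')$.
\item[(E3)] $P_{\alpha(a,b)}$ and $P_{\alpha(a',b')}$ are disjoint.
\end{enumerate}
Condition on $\alpha(a,b)$. As $P_{\alpha(a,b)}$ meets at most $p$ rows and $p$ columns, (E1) fails with probability at most $2p/N$ and (E2) with probability at most $p/N$. By Claim~2, (E3) fails with probability at most $\Delta/N^2$. The total failure probability is at most $r^4(3p+\Delta)/N<1$. Fix a choice for which all conditions hold.

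Set $i_{r+1}=j_{r+1}=L+1$ and consider the rectangle of cells $[i_a,i_{a+1})\times[j_b,j_{b+1})$. These rectangles are disjoint, and the one indexed by $(a,b)$ contains $\alpha(a,b)$. Let $B_{a,b}$ be the union of $P_{\alpha(a,b)}$ and those cells of this rectangle that are in row $i_a$, in column $j_b$, or in the row of $\alpha(a,b)$.

Each $B_{a,b}$ is connected and contains a root. By (E1)--(E3), these sets are disjoint. Row $i_a$ makes $B_{a,b}$ adjacent to $B_{a,b+1}$, and column $j_b$ makes it adjacent to $B_{a+1,b}$. So they form an $X$-rooted $r$-grid, which contradicts the choice of $r$. We conclude that $\bidim(G,\Omega)<rL$.
\end{proof}

\subsection{Contracting the rest of the graph}

\begin{proof}[Proof (of Lemma~\ref{lem:tw})]
First we compute $\Omega$. For roots $x,x'$, the treewidth reduction theorem of \cite{MOR} gives in FPT time a graph whose treewidth is bounded in terms of $p$ and which has the same minimal $x$--$x'$ separators of size at most $p$ as $H$. In that graph, Courcelle's theorem~\cite{Cou} decides whether a given vertex belongs to such a separator.

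To construct $Q$, start with the vertex set $V(G)$ and the edges and arcs of $G[\Omega]$. These include all arcs of $G$. For each component $C$ of $H\setminus\Omega$, add a new vertex $q_C$ and join it by an edge to every vertex of $C\cup N_H(C)$. Thus the vertices of $V(G)\setminus\Omega$ have degree one in $Q$.

Let $Q_0$ be obtained from $\overline Q$ by removing these vertices. It is the minor of $\overline G$ in which every $C$ is contracted to $q_C$, and the vertices $q_C$ are pairwise nonadjacent. Suppose that $Q_0$ has a $2r$-grid, and merge its cells in $2\times2$ blocks. Each block contains an edge, and hence a vertex of $\Omega$. Undoing the contractions gives $\bidim(G,\Omega)\ge r$. By Lemma~\ref{lem:bidim} and the grid theorem~\cite{RS}, the treewidth of $Q_0$ is bounded as required. Adding back vertices of degree one increases it by at most one.

For the first item, take a path from $s$ to $t$ in $G\setminus S$. Replace each of its maximal subpaths inside a component $C$ by $q_C$, and reattach $s$ and $t$ at the ends if they were replaced. This gives a walk from $s$ to $t$ in $Q\setminus S$.

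For the second item, let $S'=S\cap\Omega$. If two roots outside $S$ are connected in $H\setminus S'$, then they are connected in $H\setminus S$. Otherwise $S$ would contain a minimal separator between them, and this separator would be a subset of $S'$. The same conclusion follows for any two vertices that are outside $S$ and outside its shadow, since each of them is connected to a root in $H\setminus S$.

Now take a path from $s$ to $t$ in $Q\setminus S$. Replacing every $q_C$ by a path inside $C$ gives a walk from $s$ to $t$ in $G\setminus S'$. Its arcs divide it into walks of $H\setminus S'$. Every end of these walks is $s$, $t$, or a root outside $S'$. As $X\subseteq\Omega$, none of the ends is in $S$ or in its shadow. By the previous paragraph, each of these walks can be replaced by one in $H\setminus S$. So $S$ does not cut $(s,t)$ in $G$.
\end{proof}

\section{Finding a solution by reduction to first-order model checking}\label{sec:fo}

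In this section we prove Theorem~\ref{th:cw}. Let $D$ be a digraph with at least two vertices. We view its clique-width expression as a rooted tree in which every inner node has two ordered children. The leaves are the vertices of $D$, and the nodes carry labels from a finite alphabet depending on $c$. Let $L_x$ be the set of leaves below a node $x$. We use two standard properties~\cite{CMR,CO}.
\begin{enumerate}
\item[(C1)] Every $L_x$ can be partitioned into at most $c$ \emph{groups} such that vertices in the same group have the same in-neighbors and the same out-neighbors outside $L_x$.
\item[(C2)] The arc relation of $D$ is defined in the labeled tree by a monadic second-order (MSO) formula that can be computed from $c$.
\end{enumerate}
We order the nodes, and hence the vertices of $D$, by preorder.

\begin{definition}
An \emph{$m$-mesh} in a binary relation $R$ on an ordered set consists of intervals $I_1<\dots<I_m$ and intervals $J_1<\dots<J_m$ such that $R$ meets $I_a\times J_b$ for all $a,b\in[m]$.
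\end{definition}

In the literature on twin-width, this is called a grid minor of the matrix of $R$.

\begin{definition}
A \emph{witness} for $\pi\in\T$ is a set of at most $p$ vertices, deletable or not, that cuts every pair of $\T\setminus\{\pi\}$ but does not cut $\pi$. A pair without a witness is \emph{redundant}. The set $\T$ is \emph{irredundant} if it has no redundant pair.
\end{definition}

Removing a redundant pair does not change the set of solutions. The main combinatorial statement of the paper is the following.

\begin{lemma}[mesh lemma]\label{lem:mesh}
There is a computable function $m(p,c)$ such that no irredundant set of pairs has an $m(p,c)$-mesh.
\end{lemma}

The proof needs two tools. The first holds in every digraph, and the second uses (C1).

\subsection{Anti-isolation}

A set \emph{reaches} a vertex if one of its members does. The next lemma says that only boundedly many sets can be singled out, even approximately, by small deletions. It is a variant of the anti-isolation lemma (see \cite{PW}) and has essentially the same proof. Let $\eta=(2p+1)(p+1)4^{p+1}$.

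\begin{lemma}\label{lem:anti}
Let $h$ be a vertex. For $a\in[r]$, let $E_a$ and $Z_a$ be vertex sets such that $|Z_a|\le p$ and $E_a$ reaches $h$ in $D\setminus Z_a$. Call $a$ \emph{exceptional} if there are at most $p$ indices $a'\ne a$ for which $E_{a'}$ reaches $h$ in $D\setminus Z_a$. Then at most $\eta$ indices are exceptional.
\end{lemma}

\begin{proof}
On the exceptional indices, draw an arc from $a$ to $a'\ne a$ if $E_{a'}$ reaches $h$ in $D\setminus Z_a$. All outdegrees are at most $p$, so this graph is $(2p+1)$-colorable. It suffices to show that every independent set $J$ has size at most $(p+1)4^{p+1}$.

Add to $D$ a vertex $z$. For each $a\in J$, add a vertex $e_a$, an arc from $z$ to $e_a$, and arcs from $e_a$ to all of $E_a$. As $J$ is independent, $Z_a\cup\{e_a\}$ is a $z\to h$ separator of size at most $p+1$.

Apply Lemma~\ref{lem:imp} in the reversed digraph, with $A=\{h\}$ and $B=\{z\}$. We obtain an important separator $K_a$ of size at most $p+1$ such that every vertex reaching $h$ while avoiding $Z_a\cup\{e_a\}$ also reaches $h$ while avoiding $K_a$. Some vertex of $E_a$ is of this kind. Since $K_a$ separates $z$ from $h$, it must contain $e_a$. The important separators contain at most $(p+1)4^{p+1}$ vertices in total, which bounds $|J|$.
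\end{proof}

\subsection{Pieces and classes}

Let $\kappa=2\cdot4^c$.

\begin{lemma}\label{lem:pieces}
Let $I_1<\dots<I_m$ be nonempty intervals of $V(D)$. There is a partition of $V(D)$ into at most $3m$ \emph{pieces} and a partition of $I_1\cup\dots\cup I_m$ into \emph{classes} with the following properties.
\begin{enumerate}
\item Every class lies in one interval and in one piece, and every piece contains at most $\kappa$ classes.
\item For every class $A$ in a piece $\Phi$, there is a set $E(A)$ such that the following holds for all $s\in A$, $h\notin\Phi$, and $Z\subseteq V(D)$. If $s$ reaches $h$ in $D\setminus Z$, then so does $E(A)$. The converse holds if $Z\cap\Phi=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the first leaf of each interval. Let $M$ consist of the marked leaves and their pairwise least common ancestors, so that $|M|=2m-1$. For $y\in M$, let $x(y)$ be the highest ancestor of $y$, possibly $y$ itself, that has the same marked leaves below it as $y$. The pieces are the marked leaves, as singletons, and the nonempty sets $L_{x(y)}\setminus L_y$ for $y\in M$. They partition $V(D)$, because the nodes $x(y)$ are exactly the root and the children of the inner nodes in $M$.

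For a vertex $s$ in a piece $\Phi$, let $E(s)$ be the set of vertices outside $\Phi$ that have an in-neighbor reachable from $s$ in $D[\Phi]$. Put two vertices in the same class if they have the same interval, the same piece, and the same set $E(\cdot)$. Let $E(A)$ be this common set.

A path from $s$ to $h$ first leaves $\Phi$ at a vertex of $E(s)$. Conversely, $s$ reaches every vertex of $E(s)$ by a path whose other vertices are in $\Phi$. This proves the second item.

It remains to count the classes in a piece $\Phi=L_x\setminus L_y$. This piece is the union of at most two intervals without marked leaves. Each of them meets at most one $I_a$, so $\Phi$ meets at most two. By (C1), the set $E(s)\setminus L_x$ is determined by the groups of $L_x$ that $s$ reaches in $D[\Phi]$, and $E(s)\cap L_y$ is a union of groups of $L_y$. Hence $E(s)$ takes at most $4^c$ values on $\Phi$.
\end{proof}

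\subsection{Irredundant sets have no large mesh}

\begin{proof}[Proof (of Lemma~\ref{lem:mesh})]
Suppose that an irredundant set $\T$ has an $m$-mesh, where $m$ is large. Choose one pair from each $I_a\times J_b$. For each chosen pair $\pi$, fix a witness $Z_\pi$ and a path for $\pi$ in $D\setminus Z_\pi$. The witness of one fixed pair meets the paths of all the others. Therefore some vertex $h$ lies on the paths of at least $(m^2-1)/p$ chosen pairs. We keep only these pairs.

Apply Lemma~\ref{lem:pieces} to the intervals $I_a$ to obtain \emph{source} pieces and classes. Apply it to the intervals $J_b$ in the reversed digraph to obtain \emph{target} pieces and classes. Form a bipartite graph on the source and target classes, in which each kept pair $(s,t)$ joins the class of $s$ to the class of $t$. Every class lies in one interval. Hence different pairs give different edges, and all degrees are at most $m$.

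Remove the at most $2\kappa$ classes whose piece contains $h$. The remaining graph has at most $6\kappa m$ vertices and at least $(m^2-1)/p-2\kappa m$ edges. Let $r=2\eta+1$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a graph on $\nu$ vertices without a subgraph $K_{\kappa r,\kappa r}$ has $O(\nu^{2-1/(\kappa r)})$ edges. So our graph contains $K_{\kappa r,\kappa r}$ once $m$ exceeds a computable function of $p$ and $c$.

From this subgraph, select source classes $A_1,\dots,A_r$ in distinct source pieces and target classes $B_1,\dots,B_r$ in distinct target pieces. Let $\pi_{a,b}$ be the kept pair in $A_a\times B_b$, and let $Z_{a,b}$ be its witness. The path of $\pi_{a,b}$ passes through $h$. By Lemma~\ref{lem:pieces}, in $D\setminus Z_{a,b}$ the set $E(A_a)$ reaches $h$, and $h$ reaches a vertex of $E(B_b)$.

For each fixed $b$, apply Lemma~\ref{lem:anti} to the sets $E(A_a)$ and $Z_{a,b}$, $a\in[r]$. For each fixed $a$, apply it in the reversed digraph to the sets $E(B_b)$ and $Z_{a,b}$, $b\in[r]$. At most $2\eta r<r^2$ positions $(a,b)$ are exceptional in one of these applications. Fix a position $(a,b)$ that is exceptional in neither.

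There are $p+1$ indices $a'\ne a$ such that $E(A_{a'})$ reaches $h$ in $D\setminus Z_{a,b}$. Their pieces are disjoint, so one of these pieces avoids $Z_{a,b}$. For this $a'$, Lemma~\ref{lem:pieces} shows that \emph{every} vertex of $A_{a'}$ reaches $h$ in $D\setminus Z_{a,b}$. In the same way, there is a $b'\ne b$ such that $h$ reaches every vertex of $B_{b'}$ in $D\setminus Z_{a,b}$. Thus $Z_{a,b}$ does not cut $\pi_{a',b'}$. This contradicts the fact that it is a witness for $\pi_{a,b}$.
\end{proof}

\subsection{The algorithm}

We use two results from logic. The first is due to Colcombet; see also \cite{KS}.

\begin{theorem}[\cite{Col}]\label{th:col}
Let $\varphi$ be an MSO formula over finite labeled binary trees whose free variables are first-order. One can compute an equivalent first-order formula that uses the ancestor relation and finitely many unary predicates, together with MSO formulas defining these predicates.
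\end{theorem}

The second is a consequence of the theory of twin-width. Appendix~\ref{app:tww} derives this formulation from the published statements.

\begin{theorem}[\cite{BKTW,BGOSTT}]\label{th:tww}
Consider finite structures consisting of a linear order, unary predicates, and two binary relations, neither of which has an $m$-mesh. Deciding whether such a structure satisfies a first-order sentence $\psi$ is FPT parameterized by $m+|\psi|$.
\end{theorem}

\begin{proof}[Proof (of Theorem~\ref{th:cw})]
Let $m=m(p,c)$, where we may assume $m\ge3$. By (C2), there is an MSO formula $\mathrm{cut}(s,t,z_1,\dots,z_p)$ saying that the leaves among $z_1,\dots,z_p$ cut the pair $(s,t)$. A variable $z_i$ placed on an inner node has no effect, so the tuples $\bar z$ represent all sets of at most $p$ vertices. Use Theorem~\ref{th:col} to make this formula first-order, and evaluate the required unary predicates on the tree by Courcelle's theorem.

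Let $\mathrm{Last}$ relate each node to the last node of its subtree. A node $x$ is an ancestor of $y$ exactly if $x\le y\le\mathrm{Last}(x)$. So the ancestor relation is first-order definable from the order and $\mathrm{Last}$.

The relation $\mathrm{Last}$ has no $3$-mesh. Indeed, $x\le\mathrm{Last}(x)$ for all $x$, so an element of the relation in $I_3\times J_1$ implies $I_2<J_2$. Elements in $I_1\times J_2$ and $I_2\times J_3$ then give $x<x'<\mathrm{Last}(x)<\mathrm{Last}(x')$. This is impossible, since subtrees are nested or disjoint.

Consequently, for any set $\T'$ of pairs without an $(m+1)$-mesh, Theorem~\ref{th:tww} applies to the relations $\mathrm{Last}$ and $\T'$. It decides in FPT time the sentence
\[
\exists\bar z\ \Big(\text{no $z_i$ is an undeletable leaf}\ \wedge\ \forall s\,\forall t\ \big(\T'(s,t)\to\mathrm{cut}(s,t,\bar z)\big)\Big),
\]
which says that $\T'$ has a solution. We can find a solution by fixing the variables $z_i$ one at a time with additional unary predicates. If we mark the two terminals of a pair $\pi\in\T'$ by unary predicates, then the existence of a witness for $\pi$ is also a first-order sentence. So we can test redundancy in $\T'$ in FPT time.

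The input set $\T$ may have a large mesh, so we read it one pair at a time. We maintain an irredundant set $\T'$ with the same solutions as the pairs read so far, starting with $\T'=\emptyset$. By Lemma~\ref{lem:mesh}, $\T'$ has no $m$-mesh. After the next pair is added, it has no $(m+1)$-mesh: discarding one interval $I_a$ and one interval $J_b$ from such a mesh would leave an $m$-mesh that does not use the new pair. Hence we can test redundancy, and we remove redundant pairs one by one until $\T'$ is irredundant again. When all pairs have been read, we solve the instance $(D,\T',p)$. The number of model checking calls is polynomial.
\end{proof}

The same proof allows any additional MSO condition on the solution (with quantification over vertex sets). This is because removing a redundant pair preserves all multicuts of size at most $p$.

\section{Hardness for unbounded bidimensionality}\label{sec:hard}

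\begin{proof}[Proof (of Theorem~\ref{th:dich})]
If $\mathcal C$ has bounded bidimensionality, then Theorem~\ref{th:main} applies. Otherwise $\mathcal C$ contains all grids with every vertex annotated, and hence all annotated planar graphs. It therefore suffices to reduce \textsc{Clique} to \mmc\ on planar mixed graphs.

Let $F$ be a simple graph on $[n]$ in which we look for a clique of size $t\ge4$. Set $q=\binom t2$, $M=q+1$, and $p=4Mq+q$. Vertices are undeletable unless stated otherwise.

\textbf{Construction.}
We have a vertex $h$ and one gadget for each $1\le i<j\le t$. The gadget contains a grid with vertices $(a,b)\in[n]^2$ and arcs from $(a,b)$ to $(a+1,b)$ and to $(a,b+1)$. The vertex $(a,b)$ is deletable exactly if $ab\in E(F)$. The gadget has two \emph{sides}. The first has \emph{index} $i$, and its \emph{line} $a$ is the path $(a,1),\dots,(a,n)$. The second has index $j$, and its line $a$ is the path $(1,a),\dots,(n,a)$.

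Each side has two \emph{chains}, with vertices $x_0,\dots,x_n$ and $y_1,\dots,y_{n+1}$. For $a\in[n]$, \emph{bundle} $a$ of the first chain consists of $M$ deletable vertices, each joined by edges to $x_{a-1}$ and $x_a$. Bundle $a$ of the second chain joins $y_a$ and $y_{a+1}$ in the same way. Add an arc from $x_a$ to the first vertex of line $a$, and an arc from the last vertex of line $a$ to $y_a$. Finally, add arcs from $x_0$ to $h$ and from $h$ to $y_{n+1}$.

The four chains of a gadget can be drawn along the four borders of its grid, with $h$ in the outer face. The gadgets are joined only through $h$, so the graph is planar.

Each side has the pairs $(x_0,x_n)$, $(y_1,y_{n+1})$, and $(x_n,y_1)$. For every ordered pair of distinct sides $\sigma,\tau$ with the same index and every $a\in[n]$, we add the pair $(x^\sigma_{a-1},y^\tau_a)$, where the superscript indicates the side.

\textbf{From a solution to a clique.}
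No arc enters an $x$-chain and no arc leaves a $y$-chain. The pairs $(x_0,x_n)$ and $(y_1,y_{n+1})$ are therefore cut exactly if an entire bundle is deleted from every chain. This leaves at most $q<M$ further deletions, so each chain loses exactly one entire bundle. Let $\alpha(\sigma)$ and $\beta(\sigma)$ be the numbers of these bundles on the $x$-chain and the $y$-chain of side $\sigma$.

Distinct sides $\sigma,\tau$ of the same index are in different gadgets, so any path between them uses $h$. The vertex $x^\sigma_{a-1}$ reaches $h$ exactly if $a\le\alpha(\sigma)$, and $h$ reaches $y^\tau_a$ exactly if $a>\beta(\tau)$. Thus the pairs from $\sigma$ to $\tau$ are all cut exactly if
\begin{equation}\label{eq:sync}
\alpha(\sigma)\le\beta(\tau).
\end{equation}

The pair $(x_n,y_1)$ of side $\sigma$ forces a deletion on every line $a$ with $\alpha(\sigma)\le a\le\beta(\sigma)$. So at least $\beta(\sigma)-\alpha(\sigma)+1$ grid vertices of its gadget are deleted. At most $q$ grid vertices are deleted in total. Summing over the $2q$ sides gives
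\[
2q\ \ge\ 2q+\sum_\sigma\big(\beta(\sigma)-\alpha(\sigma)\big).
\]
On the other hand, arrange the $t-1$ sides of one index in any cyclic order, and add up (\ref{eq:sync}) for consecutive sides. This shows that every index contributes a nonnegative amount to the sum. Hence every contribution is zero, and (\ref{eq:sync}) always holds with equality.

As $t-1\ge3$, all values $\alpha(\sigma)$ and $\beta(\sigma)$ of the sides of index $i$ equal one number $v_i$. Every grid then needs a deletion, so it has exactly one. In the gadget for $i<j$, this vertex lies on line $v_i$ of the first side and on line $v_j$ of the second. So $(v_i,v_j)$ is deletable, and $v_1,\dots,v_t$ form a clique.

\textbf{From a clique to a solution.}
Given a clique $v_1,\dots,v_t$, delete bundle $v_i$ from both chains of every side of index $i$, and delete $(v_i,v_j)$ from the gadget for $i<j$. These are $p$ vertices. Every chain is cut and (\ref{eq:sync}) holds, so only the pairs $(x_n,y_1)$ remain to be checked. On a side of index $i$, a path for this pair enters the grid on a line numbered at least $v_i$ and leaves it from a line numbered at most $v_i$. Line numbers never decrease along arcs of the grid. So the path traverses all of line $v_i$, which contains a deleted vertex.

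\textbf{Edge deletions.}
Split each grid vertex into an entry and an exit vertex joined by an arc. This preserves planarity, because the incoming arcs are consecutive around the vertex. Replace every arc by $p+1$ parallel copies, except for the arcs that represent deletable grid vertices. Cutting a bundle still costs $M$ deletions, and the same proof applies.
\end{proof}

\appendix

\section{Meshes and twin-width}\label{app:tww}

\begin{proof}[Proof (of Theorem~\ref{th:tww})]
Represent the structure by a matrix whose rows and columns follow the linear order. The entry $(u,v)$ records the relations that hold for $(u,v)$ and for $(v,u)$, including the order itself. The unary predicates occurring in $\psi$ are recorded on the diagonal.

A submatrix is \emph{mixed} if it has two different rows and two different columns. A \emph{$d$-mixed minor} is a division of the rows and of the columns into $d$ intervals each, such that all $d^2$ resulting submatrices are mixed. By the grid theorem for twin-width~\cite{BKTW}, a structure whose matrix has no $d$-mixed minor has twin-width bounded by a computable function of $d$ and the number of relations. First-order model checking on ordered binary structures is FPT parameterized by the twin-width and the length of the sentence~\cite{BGOSTT,BKTW}. So it suffices to exclude large mixed minors.

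Consider a $2d$-mixed minor with row intervals $I_1<\dots<I_{2d}$ and column intervals $J_1<\dots<J_{2d}$. Either $I_d<J_{d+1}$ or $J_d<I_{d+1}$. Hence some $d\times d$ array of its submatrices lies strictly on one side of the diagonal, where the order is constant. Each of these submatrices is mixed, so it contains an element of one of the two binary relations or of their inverses. Color each submatrix by one of these four relations that it meets. If $d$ is large enough in terms of $m$, then the bipartite Ramsey theorem gives a monochromatic $m\times m$ subarray. This yields an $m$-mesh in one of the two relations, a contradiction.
\end{proof}

\end{document}
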